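\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\stack}{\mathtt{s}}

\begin{document}
\title{Short Proofs for Coxeter Stack-Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant proved that $\left\lfloor\frac{2(n-1)}{3}\right\rfloor$ is the largest number of descents in an output of a Coxeter stack-sorting operator that comes from an essential lattice congruence on $S_n$. His proof rests on Reading's classification of the lattice congruences of the weak order. We prove the theorem directly from the definition of a congruence, replacing the classification by a single expression with two meets and one join.

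We also give a short proof of Defant's formula for the generating function of $2$-stack-sortable affine permutations. It cuts ordinary and affine permutations into the same pieces and needs no refined enumeration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sorting with a Congruence}
An equivalence relation $\equiv$ on a lattice is a \emph{lattice congruence} if $x\equiv x'$ implies $x\wedge y\equiv x'\wedge y$ and $x\vee y\equiv x'\vee y$ for every $y$. In a finite lattice, the class of $x$ is closed under meets, so it has a least element $\pi_\downarrow(x)$. A congruence on the weak order of $S_n$ is \emph{essential} if the identity $e$ is congruent only to itself.

\begin{definition}[\cite{Defant}]
The \emph{Coxeter stack-sorting operator} of an essential congruence $\equiv$ on the left weak order is the map ${\bf S}_\equiv(w)=w\,\pi_\downarrow(w)^{-1}$.
\end{definition}

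West's stack-sorting map \cite{West} and the pop-stack-sorting map both have this form. Defant's main theorem about the whole family \cite[Theorem~5.5]{Defant} says that, over all essential lattice congruences on $S_n$ and all $w\in S_n$, the maximum number of descents of ${\bf S}_\equiv(w)$ is $\lfloor 2(n-1)/3\rfloor$. Our principal aim is a simpler proof of this theorem. We also treat the other result singled out in the abstract of \cite{Defant}, the enumeration of $2$-stack-sortable affine permutations. The proofs in \cite{Defant} are the only earlier ones that we know.

\subsection{Outline}
Section~\ref{SecBack} describes the earlier proofs, what we take from them, and what we remove. Section~\ref{SecWeak} recalls the weak order. Section~\ref{SecDescents} proves the descent theorem, including tightness. Section~\ref{SecAffine}, which is independent of Section~\ref{SecDescents}, proves the affine formula. Section~\ref{SecFuture} poses a question.

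\section{Earlier Proofs}\label{SecBack}

Defant's proof of the descent bound labels the edges of the weak order, groups them into fences, and orders the fences by forcing. It then invokes Reading's theorem that lattice congruences correspond to order ideals of fences \cite{ReadingArcs}, in the formulation of Hoang and M\"utze \cite{Hoang}. That theorem is used to show that two auxiliary maps coincide and yield an injection \cite[Lemma~5.4]{Defant}.

We keep Defant's plan of counting with an injection and its $180^\circ$ rotation, and the map in Lemma~\ref{LemCount} is his map in different notation. The new step is the proof of Lemma~\ref{LemKey}. The statement of that lemma would also follow from Reading's theorem, but we get it by comparing the inversions of four explicit words. The injection then has an evident inverse on its image. Edge labels, fences, forcing, and the classification all disappear. For tightness, we replace a recursive construction by a product of two involutions.

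\medskip

For the affine formula, Defant decomposes a $2$-stack-sortable affine permutation at its left-to-right maxima. He counts the pieces by introducing an additional statistic and differentiating a two-variable functional equation taken from Fang \cite{Fang}. We keep his decomposition. Our observation is that ordinary $2$-stack-sortable permutations are made of the same pieces, so the pieces need not be counted separately. Counting periodic sequences of blocks by a logarithmic derivative is standard; for affine permutations, see Crites \cite{Crites} and Madras and Troyka \cite{Madras}.

\section{The Weak Order}\label{SecWeak}

We write $u\in S_n$ as the word $u(1)\cdots u(n)$ and compose from right to left. Let $s_i=(i\,\,i+1)$, let $\Des(u)=\{i\in[n-1]:u(i)>u(i+1)\}$, and let $\des(u)=|\Des(u)|$. Thus, $\des(u)$ is the number of right descents of $u$. An \emph{inversion} of $u$ is a pair $(b,a)$ of entries such that $b>a$ and $b$ precedes $a$. If $(c,b)$ and $(b,a)$ are inversions, then so is $(c,a)$.

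The \emph{right weak order}, written $\leq$, is containment of inversion sets. The \emph{left weak order} is given by $v\leq_Lw$ if $v^{-1}\leq w^{-1}$. Equivalently, every pair of positions $i<j$ with $v(i)>v(j)$ also has $w(i)>w(j)$. Both orders are lattices \cite[Chapter~3]{BB}; this is the only outside fact used for the descent theorem. The \emph{rotation} that reverses a word and replaces each entry $a$ by $n+1-a$ is an automorphism of both orders.

Put $v\equiv_{\des}w$ if $\Des(v)=\Des(w)$. This is a well-known essential lattice congruence on the left weak order (see \cite{ReadingWeak}), and the check is short. We have $i\in\Des(w)$ exactly when $s_i\leq_Lw$, so $\Des$ sends meets to intersections. Replacing each entry $a$ by $n+1-a$ reverses $\leq_L$ and complements $\Des$, so $\Des$ sends joins to unions. Finally, only $e$ has no descents.

\section{The Maximum Number of Descents}\label{SecDescents}

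In the next two lemmas, $\sim$ is a lattice congruence on the right weak order of $S_n$, and $u$ is the least element of its class. A \emph{contracted ascent} of $u$ is a pair $ab$ of adjacent entries, with $a<b$, such that interchanging them gives a permutation $u'\sim u$.

\begin{lemma}\label{LemKey}
Let $ab$ be a contracted ascent of $u$. If $d$ is the nearest entry to the left of $a$ that exceeds $a$, then $d<b$.
\end{lemma}

\begin{proof}
Suppose $d>b$. Let $C$ be the word between $d$ and $a$; all of its entries are less than $a$. Consider the following permutations, which share a prefix $L$ and a suffix $R$:
\[
u=L\,d\,C\,a\,b\,R,\qquad u'=L\,d\,C\,b\,a\,R,\qquad
y=L\,C\,b\,a\,d\,R,\qquad z=L\,a\,d\,C\,b\,R.
\]
We obtain $y$ from $u'$ by moving $d$ to the right past smaller entries, so $y\leq u'$. We obtain $z$ from $u$ by moving $a$ to the left past $C$ and $d$, so $(d,a)$ is the one inversion of $u$ that $z$ lacks. Since $y$ also lacks $(d,a)$, we have $u\wedge y\leq z$. The join $y\vee z$ has the inversion $(d,b)$ of $z$ and the inversion $(b,a)$ of $y$. Hence it has $(d,a)$, and $u\leq y\vee z$. Therefore,
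\[
u=\bigl((u'\wedge y)\vee z\bigr)\wedge u\ \sim\ \bigl((u\wedge y)\vee z\bigr)\wedge u=z\wedge u<u.
\]
This contradicts the minimality of $u$.
\end{proof}

\begin{lemma}\label{LemCount}
If $\sim$ is essential, then $u$ has at most $2\des(u)$ contracted ascents.
\end{lemma}

\begin{proof}
Let $ab$ be a contracted ascent. If $b=a+1$, then $e=u\wedge s_a\sim u'\wedge s_a=s_a$, which is impossible. Thus some value strictly between $a$ and $b$ occurs to the left or to the right of $ab$.

Suppose one occurs to the left. Then the entry $d$ of Lemma~\ref{LemKey} exists, and $d<b$. The entries after $d$, up to and including $a$, are less than $d$. So $d$ is the first entry of a descent, and $b$ is the first entry after $d$ that exceeds $d$. In particular, this descent determines $ab$, so there are at most $\des(u)$ contracted ascents of this kind. Applying the rotation to $u$ and $\sim$ exchanges left and right and preserves the number of descents, which gives the same bound for the other kind.
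\end{proof}

\begin{theorem}[{\cite[Theorem~5.5]{Defant}}]\label{ThmMain}
Let $n\geq1$. As $\equiv$ ranges over the essential lattice congruences on the left weak order of $S_n$,
\[
\max_{\equiv}\max_{w\in S_n}\des({\bf S}_\equiv(w))=\left\lfloor\frac{2(n-1)}{3}\right\rfloor.
\]
The maximum is attained by $\equiv_{\des}$.
\end{theorem}

\begin{proof}
Taking inverses turns $\equiv$ into an essential lattice congruence $\sim$ on the right weak order. Let $u$ be the least element of the $\sim$-class of $w^{-1}$, so that ${\bf S}_\equiv(w)=wu$. Let $i\in\Des(wu)$, and put $a=u(i)$ and $b=u(i+1)$. Then $w(a)>w(b)$, so $b$ precedes $a$ in $w^{-1}$. Since $u\leq w^{-1}$, it follows that $a<b$ and $u<us_i\leq w^{-1}$. Hence
\[us_i=us_i\wedge w^{-1}\sim us_i\wedge u=u,\]
and $ab$ is a contracted ascent. If $k=\des(wu)$, then $u$ has at least $k$ contracted ascents, and so at most $n-1-k$ descents. Lemma~\ref{LemCount} gives $k\leq2(n-1-k)$, which is the upper bound.

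\medskip

For tightness, let $D=\{2,5,8,\ldots\}\cap[n-1]$ if $3$ divides $n-1$, and let $D=\{1,4,7,\ldots\}\cap[n-1]$ otherwise. Then $|D|=\lceil(n-1)/3\rceil$, and each element of $[n-1]$ is equal or adjacent to an element of $D$. Cut $12\cdots n$ into pieces after each $j\in D$, and let $x$ be the result of reversing every piece. Then $\des(x)=n-1-|D|=\lfloor2(n-1)/3\rfloor$.

Let $v=\prod_{j\in D}s_j$. The only pairs of positions out of order in $v$ are $(j,j+1)$ for $j\in D$, so $v$ is the least element of its $\equiv_{\des}$-class. For each $i\in[n-1]$, the numbers $v(i)$ and $v(i+1)$ lie in different pieces. Indeed, if $i\in D$, they are $i+1$ and $i$. Otherwise $v(i)\leq i<v(i+1)$, and either $v(i)=i-1\in D$ or $v(i+1)-1=i+1\in D$. The map $x$ preserves the order of any two numbers in different pieces, so $\Des(xv)=\Des(v)$. Thus $\pi_\downarrow(xv)=v$ and ${\bf S}_{\equiv_{\des}}(xv)=x$.
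\end{proof}

\begin{example}
For $n=7$, we get $D=\{2,5\}$, $x=2154376$, and $v=1324657$. The product $xv=2514736$ is Defant's extremal permutation $\zeta_7$. Here $u=v^{-1}=v$ has four contracted ascents. Lemma~\ref{LemCount} assigns $13$ and $24$ to the descent $32$, and it assigns $46$ and $57$ to the descent $65$.
\end{example}

\section{Two-Stack-Sortability in Type $\widetilde A$}\label{SecAffine}

West's map $\stack$ acts on finite words of distinct integers. It fixes the empty word and satisfies $\stack(LmR)=\stack(L)\stack(R)m$ when $m$ is the largest entry. A word $w$ is \emph{$2$-stack-sortable} if $\stack^2(w)$ is increasing.

The group $\widetilde S_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ for all $i$ and $w(1)+\cdots+w(n)=\binom{n+1}{2}$. A bijection satisfying the first condition has exactly one translate $i\mapsto w(i+k)$ satisfying the second. We may therefore specify an element of $\widetilde S_n$ by its bi-infinite word, without marking an origin. The left weak order has the same description by pairs of positions as in Section~\ref{SecWeak} \cite[Sections~3.1 and~8.3]{BB}.

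Two affine permutations are \emph{affine sylvester congruent} if their decreasing binary trees have the same underlying tree on the set of positions. Equivalently, on every finite interval of positions, they attain their maxima at the same position. The \emph{affine stack-sorting map} of \cite{Defant} is $\widetilde\stack(w)=w\,\pi_\downarrow(w)^{-1}$ for this congruence, and $w$ is \emph{$2$-stack-sortable} if $\widetilde\stack^2(w)=e$.

A \emph{left-to-right maximum} is an entry that exceeds all earlier entries. For $w\in\widetilde S_n$, the differences $w(i)-i$ are bounded, so such entries exist, and they recur periodically. We can thus write $w=\cdots m_0u_0m_1u_1\cdots$, where the $m_i$ are the left-to-right maxima and the $u_i$ are finite words. A word \emph{avoids $231$} if it has no subsequence $b,c,a$ with $a<b<c$. The next lemma is known \cite{Knuth,Defant}; we prove it for completeness.

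\begin{lemma}\label{LemAffine}
With this notation, $\widetilde\stack(w)=\cdots\stack(u_0)m_0\stack(u_1)m_1\cdots$. An ordinary or affine permutation is sorted by one application of $\stack$ or $\widetilde\stack$ exactly when it avoids $231$.
\end{lemma}

\begin{proof}
Say that an entry $b$ \emph{dominates} a later entry $a$ if $b$ is the largest entry in the factor running from $b$ to $a$. By induction on length, $\stack$ changes the relative order of two entries exactly when the earlier one dominates the later one. No entry of $w$ dominates an entry of a later factor $m_iu_i$. So the same rule takes $w$ to the affine permutation $x=\cdots\stack(u_0)m_0\stack(u_1)m_1\cdots$.

Put $v=x^{-1}w$. For $i<j$, we have $v(i)>v(j)$ exactly when $w(i)$ dominates $w(j)$. Consequently, if $w$ attains its maximum on an interval at position $k$, then so does $v$. Thus $v$ is congruent to $w$. Moreover, every pair of positions out of order in $v$ is out of order throughout the class of $w$. Hence $v=\pi_\downarrow(w)$ and $x=\widetilde\stack(w)$.

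In both settings, the output is increasing exactly when each entry dominates all later smaller entries, that is, when the input avoids $231$.
\end{proof}

\begin{lemma}\label{LemCut}
Cut a word of distinct integers into finite blocks, making each cut just before a left-to-right maximum. The word avoids $231$ if and only if every block avoids $231$ and the entries of each block are less than those of all later blocks.
\end{lemma}

\begin{proof}
Suppose $b>a$ and $b$ lies in an earlier block than $a$. If $m$ is the first entry of the block of $a$, then $b,m,a$ is a $231$-pattern. If there is no such pair $b,a$, then every $231$-pattern begins and ends in the same block.
\end{proof}

\begin{theorem}[{\cite[Section~8]{Defant}}]\label{ThmAffine}
Let $I(q)$ count the $2$-stack-sortable elements of $S_n$ for $n\geq0$, and let $\widetilde I(q)$ count those of $\widetilde S_n$ for $n\geq1$, each with weight $q^n$. Then
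\[\widetilde I(q)=\frac{qI'(q)}{I(q)(I(q)-1)}-1.\]
\end{theorem}

\begin{proof}
Call a word $mu$ with first entry $m$ a \emph{brick} if it is an ordering of a finite interval of integers and $m\stack(u)$ avoids $231$. Let $F(q)$ count bricks by length, up to adding a constant to all entries.

Let $w=\cdots m_0u_0m_1u_1\cdots\in\widetilde S_n$ as above. Each $m_i$ remains a left-to-right maximum in
\[\widetilde\stack(w)=\cdots\mid m_0\stack(u_1)\mid m_1\stack(u_2)\mid\cdots.\]
By Lemmas~\ref{LemAffine} and~\ref{LemCut}, $w$ is $2$-stack-sortable exactly when the words $m_iu_{i+1}$ are bricks whose intervals tile $\mathbb Z$ in increasing order. Conversely, take any tiling of $\mathbb Z$ by bricks that is invariant under adding $n$, and write its bricks in increasing order as $m_iu_{i+1}$. Each $m_i$ exceeds the entries of all earlier bricks, including those of $u_i$. So $\cdots m_0u_0m_1u_1\cdots$ is an element of $\widetilde S_n$ whose left-to-right maxima are exactly the $m_i$, and the correspondence is a bijection. Such a tiling is specified by the brick containing $1$, the rank of $1$ in that brick, and the sequence of further bricks that completes a total length of $n$. Therefore,
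\begin{equation}\label{EqAffine}
\widetilde I(q)=\frac{qF'(q)}{1-F(q)}.
\end{equation}

Now let $w=m_1u_1\cdots m_ru_r$ be a nonempty ordinary permutation with left-to-right maxima $m_1,\ldots,m_r$. Then
\[\stack(w)=\stack(u_1)\mid m_1\stack(u_2)\mid\cdots\mid m_{r-1}\stack(u_r)\mid m_r.\]
By the same two lemmas, $w$ is $2$-stack-sortable exactly when $u_1$ is a possibly empty $2$-stack-sortable permutation of the smallest values, the words $m_iu_{i+1}$ are bricks on the successive intervals above it, and $m_r$ is the largest value. As before, every such choice makes the $m_i$ the left-to-right maxima of $w$. Therefore,
\[I(q)-1=I(q)\cdot\frac{1}{1-F(q)}\cdot q.\]
Thus $1-F=qI/(I-1)$. Taking the logarithmic derivative and using \eqref{EqAffine} gives
\[\widetilde I=\frac{qI'}{I-1}-\frac{qI'}{I}-1=\frac{qI'}{I(I-1)}-1.\qedhere\]
\end{proof}

\begin{remark}
Zeilberger \cite{Zeilberger} proved that
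\[I(q)=1+\sum_{n\geq1}\frac{2}{(n+1)(2n+1)}\binom{3n}{n}q^n.\]
Substituting this into Theorem~\ref{ThmAffine}, as Defant also does, gives the explicit form of his formula, with $\widetilde I(q)=q+5q^2+25q^3+\cdots$. The statement in \cite{Defant} starts the sum at $n=0$, which would make the constant term $2$. The intended constant term, and the one used in the proof there, is $1$.
\end{remark}

\section{Future Directions}\label{SecFuture}

Defant asked for versions of Theorem~\ref{ThmMain} in other types. The set $D$ in our proof is a smallest dominating set of the Coxeter graph of $S_n$, so the maximum in that theorem equals the rank minus the domination number of this graph.

\begin{question}
For which finite Coxeter groups is the corresponding maximum, taken over all essential lattice congruences, equal to the rank minus the domination number of the Coxeter graph?
\end{question}

\end{document}
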